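\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\Id}{\mathbf 1}

\begin{document}

\title[Refined Strichartz and maximal extension estimates]
{Short proofs of the refined Strichartz and maximal extension estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of both parts of a paper of Shukun Wu. For the refined
Strichartz estimates, H\"older's inequality takes the place of wave packets and
pigeonholing. For the maximal extension operator in the range
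$p>2+\frac{4}{n+2-1/n}$, one Hilbert--Schmidt computation takes the place of the
Wolff--Tao bilinear method and of the epsilon removal lemma.
\end{abstract}
\maketitle

\section{Introduction}

Consider a smooth function $\Phi:B^n(0,2)\to\R$ with nondegenerate Hessian, and
fix constants such that on $B^n(0,3/2)$
\begin{equation}\label{bounds}
|\det\nabla^2\Phi|\ge c_0>0,\qquad
|\partial^\alpha\Phi|\le C_\alpha\quad(|\alpha|\ge1).
\end{equation}
Write $d(\Phi)$ for the smaller of the numbers of positive and of negative
eigenvalues of $\nabla^2\Phi$. The extension operator is
\[
\E_\Phi g(x,t):=\int_{\R^n}e^{i(x\cdot\xi+t\Phi(\xi))}g(\xi)\,d\xi .
\]
For $\Phi(\xi)=|\xi|^2$ and $g=\widehat f$, it is a constant multiple of the free
Schr\"odinger evolution of $f$.

Carleson \cite{Ca} asked for which $s$ this evolution converges almost everywhere
to its datum $f\in H^s$. The threshold is $\frac{n}{2(n+1)}$. For $n\ge2$ the
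counterexample is due to Bourgain \cite{Bo}, and the positive results to Du, Guth
and Li \cite{DGL} and to Du and Zhang \cite{DZ}. Refined Strichartz estimates were
developed for this problem in \cite{DGL,DGLZ}. Wu \cite{Wu} extended them to
Hessians of any signature, and proved a global $L^p$ bound for
$\sup_t|\E_\Phi g|$. We reprove all of these results of \cite{Wu}.

\medskip

The first part concerns the refined Strichartz estimates. In the next two theorems,
\begin{equation}\label{range}
\frac{2(n+2-d(\Phi))}{n-d(\Phi)}\le p<\infty ,
\end{equation}
and $Y$ is a union of finitely overlapping $R^{1/2}$-cubes
$B_1,\dots,B_N\subset B^{n+1}(0,R)$, where $R\ge1$.

\begin{theorem}[\cite{Wu}]\label{linear}
Let $g\in L^2(B^n(0,1))$ be such that the norms $\|\E_\Phi g\|_{L^p(B_l)}$ are
comparable. Suppose that the cubes fall into groups of $\sim\sigma$ cubes, each
group lying in a horizontal slab of thickness $O(R^{1/2})$. Then for every $\e>0$,
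\[
\|\E_\Phi g\|_{L^p(Y)}\le C_\e R^\e\sigma^{-\frac{p-2}{2p}}\|g\|_2 .
\]
\end{theorem}

\begin{theorem}[\cite{Wu}]\label{multi}
Let $2\le k\le n+1$ and $g_j\in L^2(U_j)$, where $U_1,\dots,U_k\subset B^n(0,1)$
satisfy $|\bigwedge_j(\nabla\Phi(\xi_j),-1)|\gtrsim1$ for all $\xi_j\in U_j$.
Suppose that for each $j$ the norms $\|\E_\Phi g_j\|_{L^p(B_l)}$ are comparable.
Then for every $\e>0$,
\[
\Big\|\prod_{j=1}^k|\E_\Phi g_j|^{1/k}\Big\|_{L^p(Y)}
\le C_\e R^\e N^{-\frac{(k-1)(p-2)}{2kp}}\prod_{j=1}^k\|g_j\|_2^{1/k}.
\]
\end{theorem}

For the paraboloid, Demeter \cite{De} obtained both statements from the refined
decoupling theorem of \cite{GIOW}, whose proof uses wave packets and pigeonholing.
We obtain them from a weighted inequality, Proposition \ref{weighted}, of the type
that Carbery, Iliopoulou and Wang \cite{CIW} deduced from refined decoupling. We
keep the scheme of \cite{DGL}, which is to decouple and rescale. The simplification
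is that the weighted inequality can be iterated as it stands.

\medskip

The second part, which is the main one, concerns the maximal operator.

\begin{theorem}[\cite{Wu}]\label{sobolev}
Let $\Phi:\R^n\to\R$ be smooth, with $d(\Phi)=0$, $|\det\nabla^2\Phi|\sim1$, and
$|\partial^\alpha\Phi(\xi)|\le C_\alpha|\xi|^{2-|\alpha|}$ for all $\alpha$ and
$|\xi|\ge1$. If $p>2+\frac4{n+2-1/n}$ and $s>\frac n2-\frac np$, then
\[
\big\|\sup_{t\in\R}|\E_\Phi\widehat f\,|\big\|_{L^p(\R^n)}\le C_{p,s}\|f\|_{H^s}.
\]
\end{theorem}

\noindent It follows by scaling from the estimate at unit frequency.

\begin{theorem}[\cite{Wu}]\label{maximal}
Let $\Phi$ satisfy \eqref{bounds} and $d(\Phi)=0$. If $p>2+\frac4{n+2-1/n}$, then
for all $g\in L^2(B^n(0,1))$,
\[
\big\|\sup_{t\in\R}|\E_\Phi g|\big\|_{L^p(\R^n)}\le C_p\|g\|_2 .
\]
\end{theorem}

For the paraboloid, local estimates in larger ranges of $p$ were later proved by
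polynomial partitioning \cite{CMW,DL}, and necessary conditions are given in
\cite{DKWZ}. We do not recover those larger ranges.

In \cite{Wu}, Theorem \ref{maximal} is derived from the $L^2$ estimate of Du and
Zhang. The derivation uses a wave packet decomposition, dyadic pigeonholing,
Wolff's relation between tubes and balls \cite{Wo}, two inductions on scales, and
an epsilon removal lemma. It also quotes the bound of Tao \cite{Ta} and Lee
\cite{Le} for unrelated wave packets, which is the hard step of the bilinear
restriction theorem.

We start from the same $L^2$ estimate and use none of these steps. Let $\E_1,\E_2$
be the extension operators of two separated caps, and consider $H_h=\E_2^*h\E_1$
for a weight $h(x,t)$. We show that if $h$ and $h'$ live on time intervals of
length at most $r$ and at distance $r$, then
\begin{equation}\label{key}
\|H_hH_{h'}^*\|_{HS}\lesssim r^{-\frac{n-1}2}\|h\|_2\|h'\|_2 .
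\end{equation}
The square of the left side is an explicit oscillatory integral, to which the $L^2$
theorem of H\"ormander \cite{Ho} and Asada--Fujiwara \cite{AF} applies. Since
\eqref{key} has no $\e$ loss, it can be summed over all time scales.

The power of $r$, and the nondegeneracy condition behind it, are those of
\cite{Wo,Ta,Le}. Schatten norms of the operators $\E^*h\E$ were studied by Frank
and Sabin \cite{FS}. We are not aware of an earlier appearance of \eqref{key}.

\medskip

Sections 2 and 3 contain the proofs of Theorems \ref{linear} and \ref{multi}, and
Section 4 those of Theorems \ref{maximal} and \ref{sobolev}. Two appendices prove
known results in the form we need: the oscillatory integral lemma, and the
Du--Zhang estimate for general phases. Apart from textbook facts, we quote only the
decoupling theorem of Bourgain and Demeter and the multilinear theorems of Bennett,
Carbery and Tao.

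\medskip

{\bf Notations:}
\begin{itemize}
\item Constants may depend on $n$, $p$ and the constants in the hypotheses,
including \eqref{bounds}. Any other dependence is shown by a subscript.
\item Measures are finite and positive. We write $z=(x,t)$. The spectrum of a
function is the support of its Fourier transform.
\item For a cube $Q$ of side $s$ and center $c(Q)$, let
$w_Q(z)=(1+|z-c(Q)|/s)^{-100n}$. Let $\psi_Q$ be a translate and dilate of a fixed
Schwartz function, with $|\psi_Q|\ge1$ on $Q$ and spectrum in $B(0,1/s)$.
\end{itemize}

\section{Linear refined Strichartz estimates}

Let $\tau_0=[-1,1]^n$. For a cube $\tau=c+\de\tau_0$ with $0<\de\le1$, put
$g_\tau=g\Id_\tau$ and
\begin{gather*}
\Phi^\tau(\xi)=\de^{-2}\big(\Phi(c+\de\xi)-\Phi(c)-\de\nabla\Phi(c)\cdot\xi\big),
\qquad g^\tau(\xi)=\de^{n/2}g_\tau(c+\de\xi),\\
L_\tau(x,t)=\big(\de(x+t\nabla\Phi(c)),\de^2t\big).
\end{gather*}
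Let $\nu^\tau$ be the image of a measure $\nu$ under $L_\tau$. Then
$\|g^\tau\|_2=\|g_\tau\|_2$ and
\begin{equation}\label{scaling}
\E_\Phi g_\tau(z)=e^{i(x\cdot c+t\Phi(c))}\de^{n/2}\,\E_{\Phi^\tau}g^\tau(L_\tau z).
\end{equation}

For an integer $K\ge2$, let $\Xi_K$ be the class of smooth $\Phi$ on $\tau_0$ with
$\Phi(0)=0$ and $\nabla\Phi(0)=0$ that satisfy \eqref{bounds} for $|\alpha|\ge2$,
and also $|\partial^\alpha\Phi|\le K^{-2}$ for $|\alpha|=3$. This class and the
number $d(\Phi)$ are preserved by $\Phi\mapsto\Phi^\tau$, $\tau\subset\tau_0$. For
a general $\Phi$ as in \eqref{bounds}, we have $\Phi^\tau\in\Xi_K$ once
$\de\le\de_0(K)$. A phase in $\Xi_K$ is within $O(K^{-2})$ of a quadratic form in
$C^1$. So, by the device of Pramanik and Seeger \cite{PS}, decoupling is needed
only for quadratic forms.

\begin{theorem}[Bourgain--Demeter \cite{BD1,BD2}]\label{BD}
Let $q$ be a quadratic form on $\R^m$ with bounded coefficients and
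$|\det\nabla^2q|\gtrsim1$, and let $\frac{2(m+2-d(q))}{m-d(q)}\le p<\infty$.
Suppose that $G_\tau$ has spectrum in
$\{(\xi,\lambda):\xi\in\tau,\ |\lambda-q(\xi)|\lesssim K^{-2}\}$, where the $\tau$
are finitely overlapping balls of radius $\sim K^{-1}$ in $B^m(0,C)$. Then
\[
\Big\|\sum_\tau G_\tau\Big\|_p^2
\le C_\e K^{m-\frac{2(m+2)}p+\e}\sum_\tau\|G_\tau\|_p^2 .
\]
\end{theorem}

Set $\theta=1-\frac2p$. The quantity that we iterate is
\[
\La_s(F,\nu):=\sup_{z\in\R^{n+1}}\sum_Q\nu(Q)^\theta\|F\|_{L^p(Q+z)}^2 ,
\]
where $Q$ runs over the half-open lattice cubes of side $s$. The supremum absorbs
tails: since $\|Fw_Q\|_p^2\lesssim
\sum_{j\in\mathbb Z^{n+1}}(1+|j|)^{-100n}\|F\|^2_{L^p(Q+sj)}$, for every $z$ we have
\begin{equation}\label{tails}
\sum_Q\nu(Q)^\theta\|Fw_{Q+z}\|_p^2\lesssim\La_s(F,\nu).
\end{equation}

Suppose that $G$ is bounded with spectrum in $B(0,C)$, and that $Q$ has side in
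$[1,S]$. Bernstein's inequality $\|G\psi_Q\|_\infty\lesssim_q\|G\psi_Q\|_q$, which
holds for all $q>0$, gives
\begin{equation}\label{bernstein}
\|G\|_{L^\infty(Q)}^q\lesssim_{q,S,M}\int|G(z+y)|^q(1+|y|)^{-M}dy
\qquad(z\in Q,\ M>0).
\end{equation}
Take $q=2$, average over $z\in Q$, sum in $Q$, and use Plancherel's theorem in $x$.
If $1\le s\le S$ and $\nu$ is supported in $\{|t|\le S^2\}$, we obtain
\begin{equation}\label{base}
\La_s(\E_\Phi g,\nu)\lesssim_S\max_Q\nu(Q)^\theta\,\|g\|_2^2 .
\end{equation}

The next lemma does the work of the usual pigeonholing.

\begin{lemma}\label{rescale}
If $\tau=c+\de\tau_0$ and $s'\ge\de s$, then
\[
\La_s(\E_\Phi g_\tau,\nu)\lesssim
\de^{\,n-\frac{2(n+2)}p}\La_{s'}(\E_{\Phi^\tau}g^\tau,\nu^\tau).
\]
\end{lemma}

\begin{proof}
The sets $P=L_\tau^{-1}Q'$, with $Q'$ a lattice $s'$-cube, partition $\R^{n+1}$.
Hence $\nu(Q)^\theta\le\sum_P\nu(Q\cap P)^\theta$. Since $L_\tau Q$ has diameter
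$O(s')$, every $s$-cube $Q$ that meets $P$ lies in $P^*=L_\tau^{-1}(CQ')$. By
H\"older's inequality and \eqref{scaling},
\begin{align*}
\sum_Q\nu(Q\cap P)^\theta\|\E_\Phi g_\tau\|^2_{L^p(Q+z)}
&\le\nu(P)^\theta\|\E_\Phi g_\tau\|^2_{L^p(P^*+z)}\\
&=\de^{\,n-\frac{2(n+2)}p}\nu^\tau(Q')^\theta
\|\E_{\Phi^\tau}g^\tau\|^2_{L^p(CQ'+L_\tau z)} .
\end{align*}
Now sum in $Q'$ and use \eqref{tails}.
\end{proof}

Let $\T_s(U)$ be the family of tubes $\{(x,t):|x+t\nabla\Phi(\xi)-y|\le s\}$ with
$\xi\in U$ and $y\in\R^n$.

\begin{proposition}\label{weighted}
Assume \eqref{range}. Let $s\ge1$, $U\subset B^n(0,1)$ and $g\in L^2(U)$. If $\nu$
is supported in $\{|t|\le s^2\}$ and $\nu(T)\le1$ for all $T\in\T_s(U)$, then
$\La_s(\E_\Phi g,\nu)\le C_\e s^{2\e}\|g\|_2^2$.
\end{proposition}

\begin{proof}
Let $D(s)$ be the best constant in $\La_s(\E_\Phi g,\nu)\le D(s)\|g\|_2^2$ under
these hypotheses, taken over $U\subset\tau_0$ and all $\Phi\in\Xi_K$ with the given
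value of $d(\Phi)$. An $s$-cube is covered by $O(1)$ tubes, so \eqref{base} gives
$D(s)\lesssim_K1$ for $s\le K^2$.

For $s>K^2$, cut $\tau_0$ into $K^n$ cubes $\tau$ with $\de=1/K$. Apply Theorem
\ref{BD} to the functions $\psi_{Q+z}\E_\Phi g_\tau$, then \eqref{tails}, and then
Lemma \ref{rescale}:
\[
\La_s(\E_\Phi g,\nu)
\lesssim_\e K^{n-\frac{2(n+2)}p+\e}\sum_\tau\La_s(\E_\Phi g_\tau,\nu)
\lesssim K^\e\sum_\tau\La_{s/K}(\E_{\Phi^\tau}g^\tau,\nu^\tau).
\]
If $(x',t')=L_\tau(x,t)$, then
$x'+t'\nabla\Phi^\tau(\xi)=\de(x+t\nabla\Phi(c+\de\xi))$ and $t'=\de^2t$. So
$(\Phi^\tau,g^\tau,\nu^\tau)$ satisfies the hypotheses at scale $\de s$, and
$D(s)\le C_\e K^\e D(s/K)$. Fixing $K$ with $K^\e\ge C_\e$, we get
$D(s)\lesssim_\e s^{2\e}$.

For general $\Phi$ and $s\ge1/\de_0(K)$, cover $B^n(0,1)$ by $O_K(1)$ cubes with
$\de=\de_0(K)$, and apply Lemma \ref{rescale} to each with $s'=\de s$. For smaller
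$s$, use \eqref{base}.
\end{proof}

Let $s=R^{1/2}$ and let $z_l$ be the center of $B_l$. A lattice $s$-cube contains
$O(1)$ of the $z_l$. Applying the proposition and \eqref{tails} to the measure with
mass $\nu_l$ at $z_l$, we find that for $g\in L^2(U)$,
\begin{equation}\label{discrete}
\sum_l\nu_l^\theta\|\E_\Phi g\|^2_{L^p(B_l)}\lesssim_\e R^\e\|g\|_2^2
\quad\text{if}\quad\sum_{z_l\in T}\nu_l\le1\ \text{ for all }T\in\T_s(U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{linear}]
There are $O(N/\sigma)$ groups, and a tube contains $O(1)$ centers from each. So we
may take $\nu_l\sim\sigma/N$ in \eqref{discrete}. As the norms on the $B_l$ are
comparable, the left side is then $\sim\sigma^\theta\|\E_\Phi g\|^2_{L^p(Y)}$.
\end{proof}

\section{Multilinear analogue}

Here we only have to choose the weights in \eqref{discrete} differently. The choice
is an instance of the dual form of the multilinear Kakeya inequality; compare
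\cite{G1,CHV}.

\begin{theorem}[{\cite[Section 5]{BCT}}]\label{kakeya}
Let $2\le k\le n+1$ and $s\ge1$. Let $\T_1,\dots,\T_k$ be finite families of tubes
of radius $\sim s$ in $\R^{n+1}$ whose unit directions satisfy
$|v_1\wedge\dots\wedge v_k|\gtrsim1$ whenever $v_j$ comes from $\T_j$. For all
$c_{j,T}\ge0$,
\[
\int_{B(0,s^2)}\prod_{j=1}^k\Big(\sum_{T\in\T_j}c_{j,T}\Id_T\Big)^{\frac1{k-1}}
\le C_\e s^{n+1+\e}\prod_{j=1}^k\Big(\sum_{T\in\T_j}c_{j,T}\Big)^{\frac1{k-1}}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{multi}]
For each $j$, let $(\nu_{j,l})_l$ maximize $\sum_l\log\nu_l$ under the constraints
in \eqref{discrete}, with $U=U_j$. Only finitely many of the constraints are
distinct, and they bound every $\nu_l$, so a maximizer exists. There are Lagrange
multipliers $c_{j,T}\ge0$, which vanish unless the constraint for $T$ is an
equality, such that
\[
\nu_{j,l}^{-1}=\sum_{T\ni z_l}c_{j,T}.
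\]
Multiplying by $\nu_{j,l}$ and summing in $l$ gives $\sum_Tc_{j,T}=N$.

Let $m_j=(\prod_l\nu_{j,l})^{1/N}$. If $z_l\in T$ then $B_l\subset CT$. So the
inequality of arithmetic and geometric means and Theorem \ref{kakeya} give
\[
N\prod_jm_j^{-\frac1{k-1}}\le\sum_l\prod_j\nu_{j,l}^{-\frac1{k-1}}
\lesssim_\e R^\e N^{\frac k{k-1}},
\]
that is, $\prod_jm_j^{-1}\lesssim_\e R^{O(\e)}N$. Also
$\sum_l\nu_{j,l}^\theta\ge Nm_j^\theta$, so \eqref{discrete} yields
$\|\E_\Phi g_j\|^2_{L^p(Y)}\lesssim_\e R^\e(Nm_j)^{-\theta}\|g_j\|_2^2$. Therefore
\[
\prod_j\|\E_\Phi g_j\|^2_{L^p(Y)}
\lesssim_\e R^{O(\e)}N^{-(k-1)\theta}\prod_j\|g_j\|_2^2 ,
\]
and H\"older's inequality finishes the proof.
\end{proof}

\section{Maximal extension operator}

From now on $d(\Phi)=0$. The maps $L_\tau$ do not preserve graphs $t=t(x)$, so we
work with measures. Write $\|\mu\|$ for the total mass, and
\[
[\mu]:=\sup_{z\in\R^{n+1},\ r\ge1}r^{-n}\mu(B(z,r))\le\|\mu\| .
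\]
The preimage of an $r$-ball under $L_\tau$ is covered by $O(1/\de)$ balls of radius
$r/\de$. Hence
\begin{equation}\label{measure}
[\mu^\tau]\lesssim\de^{-n-1}[\mu].
\end{equation}

We use two known results, proved in Sections 5 and 6 respectively.

\begin{lemma}[\cite{Ho,AF}]\label{osc}
Let $\Omega\subset\R^m\times\R^m\times\R^n$ be open and convex, of diameter $O(1)$.
Let $\phi(X,Y,\xi)$ be real and smooth on $\Omega$ and let
$\beta\in C_c^\infty(\Omega)$, both with derivatives of each order $O(1)$. Suppose
that on $\Omega$
\begin{equation}\label{nondeg}
|\nabla_{X,\xi}\phi(X,Y,\xi)-\nabla_{X,\xi}\phi(X,\tilde Y,\tilde\xi)|
\gtrsim|Y-\tilde Y|+|\xi-\tilde\xi| .
\end{equation}
Then for all $r>0$,
\[
\Big|\int e^{ir\phi}\beta\,F(X)G(Y)\,dX\,dY\,d\xi\Big|
\lesssim r^{-\frac{m+n}2}\|F\|_2\|G\|_2 .
\]
\end{lemma}

\begin{theorem}[Du--Zhang]\label{DZ}
Let $n\ge2$ and $\e>0$. If $K$ is large, $\Phi\in\Xi_K$, $g\in L^2(\tau_0)$, and
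$\mu$ is supported in a horizontal slab of thickness $R\ge1$, then
\[
\int|\E_\Phi g|^2d\mu\lesssim_{\e,K}[\mu]R^{\frac n{n+1}+\e}\|g\|_2^2 .
\]
\end{theorem}

Let $\Phi\in\Xi_K$, and let $\xi_1,\xi_2\in\frac12\tau_0$ with
$|\xi_1-\xi_2|\ge\frac12$. Let $\rho>0$ be a small constant, depending only on $n$
and \eqref{bounds}. Take a smooth $0\le\chi\le1$ that equals $1$ on $B(0,\rho)$ and
has support inside $B(0,2\rho)$, and put $\chi_j=\chi(\cdot-\xi_j)$. For
$h\in L^1\cap L^2(\R^{n+1})$, let $H_h$ be the operator on $L^2(\R^n)$ with kernel
\[
H_h(\eta,\xi)=\chi_2(\eta)\chi_1(\xi)\,
\widehat h\big(\eta-\xi,\Phi(\eta)-\Phi(\xi)\big),
\]
where $\widehat h(\zeta)=\int e^{-iz\cdot\zeta}h(z)\,dz$. Equivalently,
\begin{equation}\label{form}
\langle H_hg_1,g_2\rangle
=\int\E_\Phi(\chi_1g_1)\,\overline{\E_\Phi(\chi_2g_2)}\;h\,dz .
\end{equation}

\begin{lemma}\label{far}
Let $h,h'$ be supported in $\R^n\times I$ and $\R^n\times I'$, where $I,I'$ are
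intervals with $r:=\operatorname{dist}(I,I')\ge\max(|I|,|I'|)$. Then
\[
\|H_hH_{h'}^*\|_{HS}+\|H_h^*H_{h'}\|_{HS}
\lesssim r^{-\frac{n-1}2}\|h\|_2\|h'\|_2 .
\]
\end{lemma}

\begin{proof}
The adjoint $H_h^*$ is $H_{\bar h}$ with $\xi_1,\xi_2$ exchanged, so it suffices to
treat the first term. This term is symmetric in $h,h'$. A translation in time
conjugates both operators by the same unitary multiplier. After cutting $I,I'$ into
$O(1)$ pieces and changing $r$ by a bounded factor, we may therefore assume
\[
I=r[-\rho,\rho],\qquad I'=r[1-\rho,1+\rho].
\]
Put $k(a,t)=\int e^{-ia\cdot x}h(x,rt)\,dx$, and define $k'$ from $h'$ in the same
way. Then $\|k\|_2^2\sim r^{-1}\|h\|_2^2$ and
\[
H_h(\eta,\xi)=r\chi_2(\eta)\chi_1(\xi)
\int k(\eta-\xi,t)e^{irt(\Phi(\xi)-\Phi(\eta))}dt .
\]
We insert this formula in
\[
\|H_hH_{h'}^*\|_{HS}^2=\int H_h(\eta,\xi)H_{h'}(\eta',\xi')\,
\overline{H_h(\eta,\xi')H_{h'}(\eta',\xi)}\,d\xi\,d\xi'd\eta\,d\eta',
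\]
and call the four time variables $t,t',u,u'$, in this order. The idea is to treat
the first two factors as one function, and the last two as another. Substitute
\[
\eta=\xi+a,\qquad\xi'=\xi+a-b,\qquad\eta'=\xi+v-b ,
\]
so that the four frequency differences become $a$, $v-a$, $b$, $v-b$. With
\[
X=(a,t,t'),\qquad Y=(b,u,u'),\qquad F_v(X)=k(a,t)k'(v-a,t'),
\]
we obtain
\begin{equation}\label{trace}
\|H_hH_{h'}^*\|_{HS}^2=r^4\int_{\R^n}
\Big(\int e^{ir\phi}\beta\,F_v(X)\overline{F_v(Y)}\,dX\,dY\,d\xi\Big)dv ,
\end{equation}
where
\[
\phi=(t-u')\Phi(\xi)+(t'-u)\Phi(\xi')+(u-t)\Phi(\eta)+(u'-t')\Phi(\eta').
\]
The amplitude $\beta$ is $(\chi_1(\xi)\chi_1(\xi')\chi_2(\eta)\chi_2(\eta'))^2$
times smooth cutoffs in the four times. It is supported in the convex set $\Omega$
on which $\xi,\xi'$ are within $2\rho$ of $\xi_1$, $\eta,\eta'$ are within $2\rho$
of $\xi_2$, $t,u$ are within $2\rho$ of $0$, and $t',u'$ are within $2\rho$ of $1$.

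We check \eqref{nondeg}. Fix $v$ and $X$, and use $(\xi,u',\xi',u)$ as affine
coordinates for $(Y,\xi)$, so that $\eta=\xi+a$ and $\eta'=\xi'+v-a$. Let
$A=\nabla^2\Phi(\xi_1)$ and $\omega=\nabla\Phi(\xi_2)-\nabla\Phi(\xi_1)$. The left
column below lists the components of $\nabla_{X,\xi}\phi$, after one row operation.
The right column lists their differentials on $\Omega$, up to errors $O(\rho)$:
\[
\begin{array}{rcl@{\qquad}l}
\partial_t\phi&=&\Phi(\xi)-\Phi(\eta),&-\omega\cdot d\xi,\\[2pt]
(\nabla_\xi-\nabla_a)\phi&=&(t-u')\nabla\Phi(\xi)+(u'-t')\nabla\Phi(\eta'),
&-A\,d\xi+\omega\,du',\\[2pt]
\partial_{t'}\phi&=&\Phi(\xi')-\Phi(\eta'),&-\omega\cdot d\xi',\\[2pt]
\nabla_a\phi&=&(t'-u)\nabla\Phi(\xi')+(u-t)\nabla\Phi(\eta),
&A\,d\xi'+\omega\,du.
\end{array}
\]
The right column is a constant matrix with two diagonal blocks, acting on
$(d\xi,du')$ and on $(d\xi',du)$. Each block has determinant
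$\pm\det A\,\langle A^{-1}\omega,\omega\rangle$. Since $\nabla^2\Phi$ is definite,
with eigenvalues of size $\sim1$, we have $|\omega|\sim1$ and
$|\langle A^{-1}\omega,\omega\rangle|\sim1$. So the matrix has a bounded inverse.
For small $\rho$, integration along segments in $\Omega$ gives \eqref{nondeg}.

By Lemma \ref{osc} with $m=n+2$, the inner integral in \eqref{trace} is
$O(r^{-n-1}\|F_v\|_2^2)$. Finally,
\[
\int\|F_v\|_2^2\,dv=\|k\|_2^2\|k'\|_2^2\sim r^{-2}\|h\|_2^2\|h'\|_2^2 .
\]
The total power of $r$ is $4-(n+1)-2=-(n-1)$.
\end{proof}

For an interval $J$, write $h_J=h\Id_{\R^n\times J}$ and $H_J=H_{h_J}$. We sum
these operators in the manner of Cotlar and Stein.

\begin{lemma}\label{sum}
For every $R>0$,
\[
\|H_h\|\lesssim\sup_{|J|=R}\|H_J\|+R^{-\frac{n-1}4}\|h\|_2 .
\]
When $n=1$ the first term can be omitted.
\end{lemma}

\begin{proof}
If $n=1$, the map $(\xi,\eta)\mapsto(\eta-\xi,\Phi(\eta)-\Phi(\xi))$ is injective
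with Jacobian $\sim1$ on the support of $\chi_1(\xi)\chi_2(\eta)$. So
$\|H_h\|_{HS}\lesssim\|h\|_2$.

Let $n\ge2$. Since $\|H_h\|\lesssim\|h\|_1$, we may assume that $h$ has compact
support. Let $J$ run over the intervals $R[j,j+1)$, $j\in\mathbb Z$, and put
$W=R^{-(n-1)/2}\|h\|_2^2$. Given functions $g_J$, expand
$\|\sum_JH_Jg_J\|_2^2$. Use the Cauchy--Schwarz inequality for equal or adjacent
intervals, and Lemma \ref{far} for the other pairs. Since
$(\sum_J\|h_J\|_2\|g_J\|_2)^2\le\|h\|_2^2\sum_J\|g_J\|_2^2$, we get
\[
\Big\|\sum_JH_Jg_J\Big\|_2^2
\lesssim\big(\max_J\|H_J\|^2+W\big)\sum_J\|g_J\|_2^2 .
\]
By duality,
\begin{equation}\label{square}
\sum_J\|H_J^*g\|_2^2\lesssim\big(\max_J\|H_J\|^2+W\big)\|g\|_2^2 .
\end{equation}

Now expand $\|H_h^*g\|_2^2=\|\sum_JH_J^*g\|_2^2$. The equal or adjacent pairs are
controlled by \eqref{square}. The other pairs group into products $I\times I'$ of
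intervals $2^iR[j,j+1)$, $i\ge0$, of the same length, which do not touch but whose
parents do. Each $I$ has $O(1)$ partners $I'$. By Lemma \ref{far},
\[
\sum_{(I,I')}\|H_IH_{I'}^*\|
\lesssim\sum_{i\ge0}(2^iR)^{-\frac{n-1}2}\|h\|_2^2\lesssim W .\qedhere
\]
\end{proof}

Put $\ka_n=\frac{2n}{n^2+4n-1}$, so that
$\frac2{1-\ka_n}=2+\frac4{n+2-1/n}$.

\begin{proposition}\label{global}
Let $\ka_n<\ka<1$. If $K$ is large, $\Phi\in\Xi_K$ and $g\in L^2(\frac12\tau_0)$,
then for every measure $\mu$ on $\R^{n+1}$,
\begin{equation}\label{global-esti}
\int|\E_\Phi g|^2d\mu\lesssim_{\ka,K}[\mu]^{1-\ka}\|\mu\|^\ka\|g\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\ka$ and $K$. We first show that for
$g_j\in L^2(B(\xi_j,\rho))$,
\begin{equation}\label{bilinear}
\Big|\int\E_\Phi g_1\,\overline{\E_\Phi g_2}\,d\mu\Big|
\lesssim[\mu]^{1-\ka}\|\mu\|^\ka\|g_1\|_2\|g_2\|_2 .
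\end{equation}
By homogeneity assume $[\mu]=1$, so that $M:=\|\mu\|\ge1$. Let $h=\mu*\varphi$,
where $\varphi$ is a Schwartz function with $\widehat\varphi=1$ on a large ball.
The left side of \eqref{bilinear} equals $|\langle H_hg_1,g_2\rangle|$. Moreover
$[\,|h|dz\,]\lesssim1$ and $\|h\|_2^2\le\|h\|_\infty\|h\|_1\lesssim M$.

We bound $\|H_J\|$ by \eqref{form}, the Cauchy--Schwarz inequality, and Theorem
\ref{DZ} for the measure $|h_J|dz$, with $\e=\ka-\ka_n$. (This step is not needed
if $n=1$.) Lemma \ref{sum} then gives, for every $R\ge1$,
\[
\|H_h\|\lesssim R^{\frac n{n+1}+\e}+R^{-\frac{n-1}4}M^{\frac12}.
\]
Take $R=M^{\frac{2(n+1)}{n^2+4n-1}}\le M$. The two terms are then $M^{\ka_n}R^\e$
and $M^{\ka_n}$, which proves \eqref{bilinear}.

Next we use a Whitney decomposition, as in \cite{TVV}. Let $D$ be a large constant.
Up to a null set, $\frac12\tau_0\times\frac12\tau_0$ is a disjoint union of
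products $\tau_1\times\tau_2$ of dyadic cubes with a common side $\ell$ and at
distance $\sim D\ell$. Each cube has $O_D(1)$ partners. Since
$\int|\E_\Phi g|^2d\mu$ is an absolutely convergent integral over pairs of
frequencies,
\[
\int|\E_\Phi g|^2d\mu
=\sum_{(\tau_1,\tau_2)}\int\E_\Phi g_{\tau_1}\overline{\E_\Phi g_{\tau_2}}\,d\mu .
\]
For each pair, let $\tau=c+\de\tau_0\subset\tau_0$ be the concentric double of a
smallest axis-parallel cube in $\frac12\tau_0$ that contains $\tau_1\cup\tau_2$.
Then $\de\sim D\ell$. Rescaling $\tau$ to $\tau_0$ turns $\tau_1,\tau_2$ into cubes
of side $O(1/D)$ that touch opposite faces of $\frac12\tau_0$. For large $D$ we can
therefore apply \eqref{bilinear} to $\Phi^\tau$ and $\mu^\tau$. By \eqref{scaling}
and \eqref{measure}, the pair contributes
\[
\lesssim\de^n\big(\de^{-n-1}[\mu]\big)^{1-\ka}\|\mu\|^\ka
\|g_{\tau_1}\|_2\|g_{\tau_2}\|_2 .
\]
For fixed $\ell$ we have $\sum\|g_{\tau_1}\|_2\|g_{\tau_2}\|_2\lesssim\|g\|_2^2$.
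The exponent of $\de$ is
\[
(n+1)\ka-1>(n+1)\ka_n-1=\frac{(n-1)^2}{n^2+4n-1}\ge0,
\]
so the sum over $\ell$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
Choose $\ka\in(\ka_n,1)$ with $\frac2{1-\ka}<p$, and then $K$. Cover $B^n(0,1)$ by
$O(1)$ cubes $c+\frac12\de_0(K)\tau_0$. By \eqref{scaling} and \eqref{measure}, the
estimate \eqref{global-esti} holds for the given $\Phi$ and $g$.

Let $\|g\|_2=1$, and let $S$ be a bounded measurable subset of
$\{x:\sup_t|\E_\Phi g(x,t)|>\lambda\}$. By continuity there is a measurable,
rational valued function $t(x)$ with $|\E_\Phi g(x,t(x))|>\lambda$ on $S$. Let
$\mu$ be the image of Lebesgue measure on $S$ under $x\mapsto(x,t(x))$. Then
$[\mu]\lesssim1$ and $\|\mu\|=|S|$, so $\lambda^2|S|\lesssim|S|^\ka$. Hence
\[
\big|\{x:\sup_t|\E_\Phi g(x,t)|>\lambda\}\big|\lesssim\lambda^{-\frac2{1-\ka}} .
\]
Since $\|\E_\Phi g\|_\infty\lesssim1$, it remains to integrate against
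$\lambda^{p-1}d\lambda$ over $0<\lambda\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
The last proof uses \eqref{bounds} only on a small neighborhood of the support of
$g$. For $R\ge4$, the phases $R^{-2}\Phi(R\xi)$ satisfy \eqref{bounds} uniformly on
$\{\frac14\le|\xi|\le\frac32\}$. If $g_R$ is the restriction of $\widehat f$ to
$\{R/2<|\xi|\le R\}$, scaling therefore gives
\[
\big\|\sup_t|\E_\Phi g_R|\big\|_p\lesssim R^{\frac n2-\frac np}\|g_R\|_2
\lesssim_s R^{\frac n2-\frac np-s}\|f\|_{H^s}.
\]
Sum over dyadic $R\ge4$. For the part $|\xi|\le2$, apply Theorem \ref{maximal} to
$\Phi(2\xi)$.
\end{proof}

\begin{remark}\rm
Plancherel's theorem gives $\|H_J\|\lesssim|J|\,\|h\|_\infty$. Apply Lemma
\ref{sum} with $|h|=\Id_S$ and $R=|S|^{2/(n+3)}$, where $S\subset\R^{n+1}$. For
$g_j\in L^2(B(\xi_j,\rho))$ this gives
\[
\int_S|\E_\Phi g_1\,\E_\Phi g_2|\lesssim|S|^{\frac2{n+3}}\|g_1\|_2\|g_2\|_2 .
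\]
So Lemmas \ref{osc}, \ref{far} and \ref{sum} alone also prove Tao's bilinear
estimate \cite{Ta} for these caps, with a weak type bound at the endpoint
$\frac{n+3}{n+1}$. For endpoint estimates on the paraboloid, see \cite{JL,Ya}.
\end{remark}

\section{Appendix: Proof of the oscillatory integral lemma}

Let $SG(X)=\iint e^{ir\phi}\beta\,G(Y)\,d\xi\,dY$. Then
\[
\|SG\|_2^2=\iiint\mathcal K(Y,\tilde Y,\zeta)\,G(Y)\overline{G(\tilde Y)}
\,d\zeta\,dY\,d\tilde Y,
\]
where
\[
\mathcal K=\iint e^{ir(\phi(X,Y,\xi)-\phi(X,\tilde Y,\xi+\zeta))}
\beta(X,Y,\xi)\overline{\beta(X,\tilde Y,\xi+\zeta)}\,dX\,d\xi .
\]
Put $\Delta=|Y-\tilde Y|+|\zeta|$. As a function of $(X,\xi)$, the difference of
phases has gradient $\gtrsim\Delta$ by \eqref{nondeg}. Its derivatives of each
order are $O(\Delta)$, because $\Omega$ is convex. Integration by parts gives
$|\mathcal K|\lesssim(1+r\Delta)^{-m-n-1}$. The integral of this bound in
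$(Y,\zeta)$, or in $(\tilde Y,\zeta)$, is $O(r^{-m-n})$. Lemma \ref{osc} follows
from Schur's test. \qed

\section{Appendix: The $L^2$ estimate for general phases}

Theorem \ref{DZ} is proved in \cite{DZ} for the paraboloid, and an extension to
general phases is sketched in \cite{Wu}. We give a full proof by running the
argument of Du and Zhang with Lemma \ref{rescale}. The broad--narrow dichotomy is
that of Bourgain and Guth \cite{BG}, and the narrow case is decoupled as in
\cite{G2}.

Let $p=\frac{2(n+1)}{n-1}$, so that $\theta=\frac2{n+1}$. Let $D(R)$ be the best
constant in
\[
\La_{K^2}(\E_\Phi g,\mu)\le D(R)[\mu]^\theta\|g\|_2^2
\]
over $\Phi\in\Xi_K$ with $d(\Phi)=0$, $g\in L^2(\tau_0)$, and $\mu$ supported in
$\{|t|\le R\}$. Write $F=\E_\Phi g$, and let $Q$ denote lattice $K^2$-cubes. By
\eqref{bernstein} and \eqref{tails},
\[
\int|F|^2d\mu\le\sum_Q\mu(Q)\|F\|^2_{L^\infty(Q)}
\lesssim_K[\mu]^{1-\theta}\La_{K^2}(F,\mu).
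\]
Translating $F$ only modulates $g$. So it suffices to show that
$D(R)\lesssim_{\e,K}R^{\frac n{n+1}+\e}$ when $R$ is a power of $K^2$, and we may
take $z=0$ in the definition of $\La$. By \eqref{base}, $D(1)\lesssim_K1$. Let
$R\ge K^2$ and normalize $[\mu]=1$.

Cut $\tau_0$ into $K^n$ equal cubes $\tau$, and put $F_\tau=\E_\Phi g_\tau$. Call
$\tau_1,\dots,\tau_{n+1}$ \emph{transverse} if, for all $\xi_j\in\tau_j$, the
simplex with vertices $\nabla\Phi(\xi_j)$ has volume $\gtrsim K^{-n}$. The
multilinear restriction theorem \cite[Theorem 1.16 and Lemma 2.2]{BCT} states the
following. If the $\tau_j$ are transverse and $G_j$ has spectrum within $O(1/R)$ of
the graph of $\Phi$ over $\tau_j$, then on every $R$-cube $B$, uniformly in
$\Phi\in\Xi_K$,
\begin{equation}\label{BCT}
\int_B\prod_{j=1}^{n+1}|G_j|^{\frac2n}
\lesssim_{\e,K}R^\e\prod_{j=1}^{n+1}\big(R^{-\frac12}\|G_j\|_2\big)^{\frac2n}.
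\end{equation}

\medskip

We claim that for every $Q$,
\begin{equation}\label{dichotomy}
\|F\|^2_{L^p(Q)}\le C_\e K^\e\sum_\tau\|F_\tau w_Q\|_p^2
+C_K\sum_{\text{transverse}}\ \prod_{j=1}^{n+1}\|F_{\tau_j}\|^\theta_{L^\infty(Q)} .
\end{equation}
Call $\tau$ significant if $\|F_\tau\|_{L^p(Q)}\ge\frac12K^{-n}\|F\|_{L^p(Q)}$. The
other cubes together contribute at most half of $\|F\|_{L^p(Q)}$. Let $P$ be the
set of points $\nabla\Phi(c(\tau))$ with $\tau$ significant, and take a simplex of
largest volume with vertices in $P$. If it is degenerate, $P$ lies in a hyperplane.
If not, all points of $P$ have barycentric coordinates in $[-1,1]$. In both cases
the width of $P$ (the least thickness of a slab containing it) is at most a
constant times the width of the simplex.

Suppose that the simplex has width at least $C/K$, with $C$ large. Moving its
vertices by $O(1/K)$ leaves the width at least $1/K$. So the corresponding cubes
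are transverse, and the second term in \eqref{dichotomy} bounds the left side.

Otherwise the significant cubes lie within $O(1/K)$ of a hyperplane, because
$\nabla\Phi$ is within $O(K^{-2})$ of a linear map with bounded inverse. After a
linear change of variables of bounded distortion, $\Phi=|\xi|^2+O(K^{-2})$ and the
hyperplane is $\xi_n=b$, where $\xi=(\bar\xi,\xi_n)$. For significant $\tau$, every
point $(\xi,\lambda)$ in the spectrum of $F_\tau\psi_Q$ satisfies
\[
\lambda-2b\xi_n+b^2=|\bar\xi|^2+O(K^{-2}).
\]
The projections of these $\tau$ to the $\bar\xi$ variable overlap finitely. So for
each $y\in\R$, Theorem \ref{BD} with $m=n-1$ applies to the functions
\[
(\bar x,t)\mapsto e^{ib^2t}(F_\tau\psi_Q)(\bar x,y-2bt,t),
\]
with constant $C_\e K^\e$. Integrating in $y$ by Minkowski's inequality gives the
first term in \eqref{dichotomy}. This proves the claim.

\medskip

Multiply \eqref{dichotomy} by $\mu(Q)^\theta$ and sum in $Q$. For the first term,
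use \eqref{tails}, Lemma \ref{rescale} with $s=s'=K^2$, and \eqref{measure}. Since
$n-\frac{2(n+2)}p=\frac2{n+1}$ and $(n+1)\theta=2$, this term contributes at most
\[
C_\e K^{\e-\frac2{n+1}+2}D(R/K^2)\|g\|_2^2 .
\]

For the second term, fix a transverse tuple and a lattice $R$-cube $B$, and put
$G_j=F_{\tau_j}\psi_B$. Apply \eqref{bernstein} with $q=2/n$ to each $G_j$, and
average the product over $z\in Q$. This gives
\[
\sum_{Q\subset B}\prod_j\|F_{\tau_j}\|^{2/n}_{L^\infty(Q)}
\lesssim_K\sup_{y_1,\dots,y_{n+1}}\int_B\prod_j|G_j(z+y_j)|^{\frac2n}dz ,
\]
and \eqref{BCT} applies to the right side. Also
$\sum_{Q\subset B}\mu(Q)^2\lesssim_K\mu(B)\lesssim R^n$. By H\"older's inequality
with exponents $n+1$ and $\frac{n+1}n$,
\[
\sum_{Q\subset B}\mu(Q)^\theta\prod_j\|F_{\tau_j}\|^\theta_{L^\infty(Q)}
\lesssim_{\e,K}R^{\frac n{n+1}+\e}\,R^{-1}\sum_j\|F_{\tau_j}\psi_B\|_2^2 .
\]
By Plancherel's theorem in $x$, the sum of $\|F_\tau\psi_B\|_2^2$ over the cubes
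$B$ that meet $\{|t|\le R\}$ is $O(R\|g\|_2^2)$. There are $O_K(1)$ tuples, so
\[
D(R)\le C_\e K^{\frac{2n}{n+1}+\e}D(R/K^2)+C_{\e,K}R^{\frac n{n+1}+\e}.
\]
Let $K^\e\ge2C_\e$. Then $\tilde D(R)=R^{-\frac n{n+1}-\e}D(R)$ satisfies
$\tilde D(R)\le\frac12\tilde D(R/K^2)+C_{\e,K}$, and is therefore bounded. This
proves Theorem \ref{DZ}. \qed

\end{document}
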